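\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Exponential divergence of the stochastic Galerkin method\\ for a convection--diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic Galerkin method converges for uniformly coercive elliptic equations with random coefficients. We show that, in contrast with the finite element method, coercivity cannot be replaced by well-posedness, even for generic coefficients. We consider a scalar convection--diffusion equation on an interval, with deterministic data and a drift that is affine in two uniform random variables. Its solution takes values in $[0,1]$ and is analytic in the parameters. For a nonempty open set of drifts, the Galerkin approximations of total degree $N$ nevertheless blow up along a subsequence, faster than any prescribed exponential rate. We also determine the downward closed polynomial spaces on which the Galerkin problem is uniquely solvable for every drift: they are exactly the full tensor product spaces.
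\end{abstract}

\section{Introduction}
\label{sec:intro}

The coefficients of a physical model are seldom known exactly, and they are often described by a few random variables $y=(y_1,\dots,y_d)$. One of the main ways of computing the resulting random solution is the stochastic Galerkin method, also called intrusive polynomial chaos~\cite{GhaSpa,XiuKar}. The unknown is sought as a polynomial in $y$, most commonly of total degree at most $N$, and the residual is required to be orthogonal to all such polynomials.

For uniformly coercive problems, the method is justified by C\'ea's lemma, and its convergence rates are well understood~\cite{BabTemZou,CohDeVSch}. Many well-posed problems are not coercive. Perhaps the simplest is the convection--diffusion equation
\begin{equation}
\label{eq:CD}
-\partial_x^2u+\Big(b_0(x)+\sum_{i=1}^d y_ib_i(x)\Big)\partial_xu=0 \quad\text{on }(0,1),\qquad u(0,y)=0,\quad u(1,y)=1,
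\end{equation}
with $y$ uniformly distributed in $[-1,1]^d$. We call $b=(b_0,\dots,b_d)\in L^1(0,1;\R^{d+1})$ the \emph{drift}. With $B_i(x)=\int_0^xb_i$, the solution is
\[
u(x,y)=\frac1{m(y)}\int_0^xe^{B_0+\sum_iy_iB_i},\qquad m(y)=\int_0^1e^{B_0+\sum_iy_iB_i}.
\]
Whatever the drift, $0\le u\le1$ and $u$ is holomorphic in $y$ near $[-1,1]^d$. Its best polynomial approximations therefore converge geometrically.

For discretizations in $x$, the lack of coercivity is harmless in the limit. By a classical argument of Schatz~\cite{Sch}, finite element approximations of a well-posed elliptic problem exist and are quasi-optimal on all sufficiently fine meshes. The same holds along nonsingular branches of nonlinear problems~\cite{BreRapRav}. These arguments use compactness, of which there is none in the variable $y$. This leaves a basic question: \emph{does the stochastic Galerkin method converge for uniformly well-posed elliptic problems that depend analytically on bounded parameters, or at least for generic ones?}

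Several weaknesses of the method are known. The Galerkin projection of a stable system of ODEs can be unstable~\cite{SonBerNajDeb,PulAug}, although the method still converges on bounded time intervals. The projection of a family of invertible matrices can be singular~\cite{Pul}. The closest result that we know of is due to Mugler and Starkloff~\cite{MugSta}, who showed that convergence in the natural norm can fail for diffusion coefficients that are not uniformly bounded above and below. None of these results covers the question above, and to our knowledge it has remained unanswered.

\medskip

We answer it in the negative, already for~\eqref{eq:CD} with $d=2$. For every $K>1$ we construct a nonempty \emph{open} set of drifts for which the Galerkin approximations $u_N$ of total degree $N$ satisfy
\[
\max\big(\|u_N\|_{L^2},\,\|u_{N+1}\|_{L^2}\big)\ge K^N\qquad\text{for all large }N
\]
(Theorem~\ref{th:main}). The failure thus survives both an increase of the degree and a perturbation of the coefficients. Two parameters are necessary: with one parameter, or with full tensor product spaces, the method converges for every drift. We prove that tensor product spaces are the only downward closed spaces on which the discrete problem is always uniquely solvable (Theorem~\ref{th:box}).

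\medskip

The result can also be seen as a statement about noncommuting matrices. After truncation, the operators of multiplication by $y_1$ and $y_2$ no longer commute. This is familiar from the theory of cubature~\cite{Xu,DegSchTan}. Their commutator acts only on polynomials of top degree, and a suitably oscillating drift excites it while barely affecting the exact solution. We use this freedom to place a nonnormal, nearly Toeplitz matrix along the edge of the index set. Finite sections of Toeplitz operators with nonzero index have exponentially large inverses~\cite{ReiTre,BotSil}, and we arrange for this growth to exceed the decay of the truncation error.

\medskip

Section~\ref{sec:prelim} reduces the Galerkin problem to the evaluation of a noncommutative series and treats unique solvability. In Section~\ref{sec:null} we build approximate null vectors for a class of such series. In Section~\ref{sec:div} we show that this class is reached by an open set of drifts, and deduce the divergence. Section~\ref{sec:conclusion} lists some limitations and further questions.

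\section{Preliminaries, notation and a first result}
\label{sec:prelim}

The tools in Sections~\ref{sec:legendre}--\ref{sec:perturb} are standard. Noncommutative series attached to paths go back to Chen~\cite{Che}, and enlarging a set of controls by brackets and convexity is usual in geometric control~\cite{Jur}. Working in a weighted $\ell^1$ algebra of coefficients and perturbing an explicit inverse is a common technique in a posteriori analysis; see~\cite{Bre} in the case of polynomial chaos.

\subsection{Legendre chaos and the Galerkin problem}
\label{sec:legendre}

We write $\N=\{0,1,\dots\}$. Let $\mu$ be the uniform probability measure on $[-1,1]$ and $(p_n)$ the orthonormal Legendre polynomials. They satisfy
\[
yp_n=a_{n+1}p_{n+1}+a_np_{n-1},\qquad a_n=\frac n{\sqrt{4n^2-1}}\in\Big(\frac12,\frac1{\sqrt3}\Big]\quad(n\ge1).
\]
We set $a_n=0$ for $n\le0$. Note that $a_n\to1/2$ as $n\to\infty$, and that $a_1p_1(y)=y$. On $[-1,1]$ we have $|p_n|\le\sqrt{2n+1}$ and $|p_n'|\le n^2\sqrt{2n+1}$.

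Each $z\in\C\setminus[-1,1]$ can be written uniquely as $z=(t+t^{-1})/2$ with $|t|>1$. The Legendre functions of the second kind are given by the classical formula (see~\cite[Chapter IV]{Sze})
\[
q_n(z):=\int\frac{p_n(s)}{z-s}\,d\mu(s)=\sqrt{(2n+1)\pi}\,\frac{\Gamma(n+1)}{\Gamma(n+\frac32)}\,t^{-n-1}\,{}_2F_1\big(\tfrac12,n+1;n+\tfrac32;t^{-2}\big).
\]
Hence, locally uniformly in $|t|>1$,
\begin{equation}
\label{eq:qn}
q_n(z)=t^{-n}\big(\Theta(t)+o(1)\big),\qquad \Theta(t)=\sqrt{2\pi}\,t^{-1}(1-t^{-2})^{-1/2}\ne0.
\end{equation}

We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ the inner product and norm of $L^2(\mu^{\otimes d})$, and by $\one$ the constant function. A finite nonempty set $\Lambda\subset\N^d$ is \emph{downward closed} if $n\in\Lambda$ and $n'\le n$ componentwise imply $n'\in\Lambda$. It is a \emph{box} if $\Lambda=\prod_i\{0,\dots,N_i\}$. Let $\PP_\Lambda$ be the span of the polynomials $p_n(y)=\prod_ip_{n_i}(y_i)$ for $n\in\Lambda$.

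Let $Y_i:\PP_\Lambda\to\PP_\Lambda$ be multiplication by $y_i$ followed by orthogonal projection. It is symmetric and has norm at most $1$. The Galerkin problem is to find $u_\Lambda\in W^{2,1}(0,1;\PP_\Lambda)$ such that
\begin{equation}
\label{eq:Gal}
u_\Lambda''=\Big(b_0+\sum_{i=1}^db_iY_i\Big)u_\Lambda',\qquad u_\Lambda(0)=0,\quad u_\Lambda(1)=\one.
\end{equation}
There is no discretization in $x$. For the total degree set $\Lambda=\{n:\sum_in_i\le N\}$ we write $\PP_N$ and $u_N$. The norm $\|\cdot\|_{L^2}$ refers to the measure $dx\otimes\mu^{\otimes d}$.

\subsection{A weighted $\ell^1$ algebra of noncommutative series}

\begin{definition}
Let $\nu\ge1$. We denote by $\A$ the Banach algebra of real formal series $F=\sum_wF_wX^w$ in noncommuting letters $X_1,\dots,X_d$ such that
\[
\|F\|_\A:=\sum_w|F_w|\,\nu^{|w|}<\infty.
\]
Here $w$ ranges over all words and $|w|$ is the length of $w$. The series obtained by reversing every word of $F$ is denoted by $F^*$.
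\end{definition}

If $T=(T_1,\dots,T_d)$ are operators of norm at most $\nu$, then $F\mapsto F(T)$ is an algebra homomorphism and $\|F(T)\|\le\|F\|_\A$. Evaluating at complex numbers with $|y_i|\le\nu$ defines the \emph{symbol} $\sigma_F(y)$. When the $T_i$ commute, $F(T)$ depends only on $\sigma_F$. Since the $Y_i$ are symmetric, $F^*(Y)$ is the transpose of $F(Y)$.

To a drift $b$ we associate the solution $\Phi_b:[0,1]\to\A$ of
\[
\Phi_b'=\Big(b_0+\sum_ib_iX_i\Big)\Phi_b,\quad\Phi_b(0)=1,\qquad\text{and}\qquad M_b:=\int_0^1\Phi_b(x)\,dx.
\]
By Gronwall's inequality, $b\mapsto M_b$ is continuous from $L^1$ to $\A$. The symbol of $M_b$ is $m$.

\begin{lemma}
\label{lem:reduction}
The map $u_\Lambda\mapsto v=u_\Lambda'(0)$ is a bijection between the solutions of~\eqref{eq:Gal} and those of
\begin{equation}
\label{eq:Mv}
M_b(Y)v=\one,\qquad v\in\PP_\Lambda.
\end{equation}
Moreover $\|u_\Lambda\|_{L^2}\ge c_b\|v\|_2$, where $c_b>0$ does not depend on $\Lambda$.
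\end{lemma}
\begin{proof}
The differential equation and the condition at $0$ say that $u_\Lambda(x)=\int_0^x\Phi_b(s)(Y)v\,ds$. The condition at $1$ is then~\eqref{eq:Mv}. Choose $x_0>0$ with $\exp(\int_0^{x_0}\sum_{i\ge0}|b_i|)\le3/2$. For $x\le x_0$ we have $\|\Phi_b(x)(Y)-I\|\le1/2$, and so $\|u_\Lambda(x)\|_2\ge x\|v\|_2/2$.
\end{proof}

\subsection{Series that come from a drift}

Let $\G\subset\A$ be the group of finite products of elements $e^{sX_i}$, $s\in\R$. Let $\K$ be the closed convex cone generated by $\G$. Both are invariant under reversal.

\begin{lemma}
\label{lem:cone}
\begin{enumerate}
\item[(i)] Given $g_1,\dots,g_r\in\G$, there is a continuous path $\Psi:[0,1]\to\G$ passing through every $g_l$ with the following property. For each smooth $\omega>0$ on $[0,1]$, there are $\lambda>0$ and a bounded drift $b$ such that $\int_0^1\omega\Psi=\lambda M_b$.
\item[(ii)] Every element of $\K$ is a limit of series $\lambda M_b^*$ with $\lambda>0$.
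\item[(iii)] If $L$ belongs to the Lie algebra generated by the $X_i$, then $e^L\in\overline\G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $g_0=1$ and write each $g_lg_{l-1}^{-1}$ as a product of exponentials. Running through these factors in turn gives piecewise constant $b_1,\dots,b_d$ such that $\Psi=\Phi_{(0,b_1,\dots,b_d)}$ stays in $\G$ and visits every $g_l$. With $b_0=\omega'/\omega$ we get $\omega(0)\Phi_b=\omega\Psi$.

(ii) Letting $\omega$ converge weakly to a positive combination of point masses shows that every positive combination of elements of $\G$ is a limit of series $\lambda M_b$. Now take the closure and reverse the words.

(iii) The set of $L$ with $e^{\R L}\subset\overline\G$ contains the $X_i$. It is a Lie algebra because, in any Banach algebra,
\[
e^{L+L'}=\lim_{n\to\infty}\big(e^{L/n}e^{L'/n}\big)^n,\qquad e^{[L,L']}=\lim_{n\to\infty}\big(e^{L/n}e^{L'/n}e^{-L/n}e^{-L'/n}\big)^{n^2}.\qedhere
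\]
\end{proof}

\subsection{A perturbation lemma}
\label{sec:perturb}

\begin{lemma}
\label{lem:perturb}
Let $T,Q,\Delta$ be bounded operators on a Banach space with $TQ=I$ and $\|Q\|\|\Delta\|\le1/2$, and let $Th=0$. Then $T+\Delta$ has a bounded right inverse. It also annihilates a vector $h'$ with $\|h'-h\|\le2\|Q\|\|\Delta\|\|h\|$.
\end{lemma}
\begin{proof}
We have $T+\Delta=T(I+Q\Delta)$. Take $(I+Q\Delta)^{-1}Q$ as the right inverse and $h'=(I+Q\Delta)^{-1}h$.
\end{proof}

\subsection{A first result: solvability for every drift}

These tools already identify the spaces on which the Galerkin problem is always uniquely solvable. The positive half of the next theorem is the known equivalence with collocation; compare~\cite{BabTemZou}.

\begin{theorem}
\label{th:box}
Let $\Lambda\subset\N^d$ be downward closed. Problem~\eqref{eq:Gal} has a unique solution for every bounded drift if and only if $\Lambda$ is a box. In that case $u_\Lambda$ interpolates $u$ on the tensor Gauss--Legendre grid, and it converges to $u$ in $L^2$ geometrically in $\min_iN_i$.
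\end{theorem}
\begin{proof}
Let $\Lambda$ be a box and $f\in\PP_\Lambda$. Then $y_if-Y_if$ is divisible by $p_{N_i+1}(y_i)$, so it vanishes on the Gauss grid. Thus~\eqref{eq:Gal} is equivalent to~\eqref{eq:CD} at each grid point. Gauss interpolation has norm $1$ from $C^0$ to $L^2(\mu^{\otimes d})$, and the convergence follows from the analyticity of $u$.

Assume now that $\Lambda$ is not a box. In the smallest box containing $\Lambda$, take a minimal index outside $\Lambda$. It has at least two nonzero coordinates, so it can be written $n+\mathbf e_i+\mathbf e_l$, where $\mathbf e_i\ne\mathbf e_l$ are unit multi-indices. By minimality, $n$, $n+\mathbf e_i$ and $n+\mathbf e_l$ lie in $\Lambda$. Therefore
\[
\big\langle[Y_l,Y_i]\,p_{n+\mathbf e_i},\,p_{n+\mathbf e_l}\big\rangle=a_{n_i+1}a_{n_l+1}\ne0.
\]
Since $[Y_l,Y_i]$ is real, skew-symmetric and nonzero, there are $s\in\R$ and $v\ne0$ with $e^{s[Y_l,Y_i]}v=-v$.

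Let $\mathcal V$ be the closed convex cone generated by $\{g(Y)v:g\in\G\}$. By Lemma~\ref{lem:cone}(iii) it contains $-v$, and hence every $-g(Y)v$. So $\mathcal V$ is a linear subspace. A dense convex subset of a finite-dimensional space is the whole space. Consequently $\mathcal V$ is generated, as a convex cone, by finitely many vectors $g_1(Y)v,\dots,g_r(Y)v$.

Take $\Psi$ as in Lemma~\ref{lem:cone}(i). The vectors $\int_0^1\omega(x)\Psi(x)(Y)v\,dx$, with $\omega>0$ smooth, form a dense convex subset of $\mathcal V$. One of them is therefore $0$. For the corresponding drift, $M_b(Y)$ is singular, and Lemma~\ref{lem:reduction} concludes the proof.
\end{proof}

The drift found here depends on $\Lambda$ and lies on a hypersurface, so this does not yet rule out convergence for a fixed or generic drift. For that we need estimates that are uniform in the degree.

\section{Approximate null vectors in total degree}
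\label{sec:null}

From now on $d=2$ and $\PP_\Lambda=\PP_N$. We fix a large number $R\ge10$ and take $\nu=R^2$.

\subsection{Setting}

We look at the index set from its corner $(N,0)$. The index $(n_1,n_2)$ receives the coordinates
\[
j=N-n_1-n_2,\qquad k=n_2,
\]
so that $j$ is the depth below the top degree. We use two Hilbert spaces of sequences on $\Z\times\N$, namely $\HH_s\subset\HH$, with norms
\[
\|f\|_\HH^2=\sum_{j,k}R^{2k}|f(j,k)|^2,\qquad \|f\|_s^2=\sum_{j,k}R^{2|j|+2k}|f(j,k)|^2.
\]
With $n=N-j-k$, define operators on the unit sequences $e_{j,k}$ by
\[
J_1^Ne_{j,k}=a_{n+1}e_{j-1,k}+a_ne_{j+1,k},\qquad J_2^Ne_{j,k}=a_{k+1}e_{j-1,k+1}+a_ke_{j+1,k-1}.
\]
For $N=\infty$ we replace $a_n$ and $a_{n+1}$ by $1/2$ in the first formula. For every $N\le\infty$, the operators $J_1^N$ and $J_2^N$ commute and have norm at most $R$ on $\HH$, and $J_1^N$ is self-adjoint on $\HH$.

We need three coordinate projections:
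\[
P\ \text{onto}\ \{j\ge0\},\qquad \chi_N\ \text{onto}\ \{k\le N/2\},\qquad \Pi_N\ \text{onto}\ \{N-j-k\ge0\}.
\]
Let $Y_i^N=PJ_i^NP$, acting on $P\HH$. For finite $N$, the projection $\Pi_N$ commutes with $J_i^N$ and $Y_i^N$. We identify $f\in\Pi_N\HH$ with the function
\[
\sum_{j,k}f(j,k)\,p_{N-j-k}(y_1)\,p_k(y_2).
\]
Then $J_i^N$ is multiplication by $y_i$, we have $\Pi_NP\HH=\PP_N$, and $Y_i^N$ restricts to the Galerkin matrix $Y_i$. Also,
\begin{equation}
\label{eq:tail}
\|(I-\chi_N)f\|_2\le R^{-N/2}\|f\|_\HH.
\end{equation}

For $F\in\A$, the effect of truncation is measured by the operator
\[
B_F^N:=F(J^N)|_{P\HH}-F(Y^N).
\]

\begin{lemma}
\label{lem:boundary}
As operators from $P\HH$ to $\HH_s$, we have $\|B_F^N\|\le2\|F\|_\A$ for all $N\le\infty$. In the same norm, $\|\chi_N(B_F^N-B_F^\infty)\|\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
First let $F$ be a single word of length $l$. Each entry of $B_F^N$ is a sum over lattice paths of $l$ steps that start in $\{j\ge0\}$ and visit $\{j<0\}$. Each step changes $j$ by $\pm1$, so such a path ends in $\{|j|\le l\}$. On this strip $\|\cdot\|_s\le R^l\|\cdot\|_\HH$. Hence $\|B_F^N\|\le2R^{2l}$.

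If the path ends in $\{k\le N/2\}$, then $N-j-k\ge N/2-3l$ along all of it. Since $a_n\to1/2$, the entries of $\chi_N(B_F^N-B_F^\infty)$ tend to $0$ uniformly. This matrix has fixed bandwidth and its range is supported in the strip, so its norm tends to $0$. The general case follows by summing over words and using dominated convergence.
\end{proof}

We will work modulo the closed two-sided ideal
\[
\I:=\{Z\in\A:\ \sigma_Z=0\ \text{and}\ Z(Y^\infty)=0\}.
\]
If $\sigma_F=0$, then $F(Y^N)=-B_F^N$. In particular, for $Z\in\I$ we have $B_Z^\infty=0$ and $\|\chi_NZ(Y^N)\|\to0$.

\subsection{The model operator and its right inverse}

Write $P\HH=\ell^2(\N)\otimes\ell^2_R(\N)$, where the second factor carries the weight $R^k$. On the first factor, let $Se_j=e_{j+1}$ and let $E_{ij}$ be the matrix units. On the second factor, let $De_k=a_ke_{k-1}$. We denote matrix transposes by $\top$, so that $\|D\|\le R^{-1}$ and $\|D^\top\|\le R$. Then
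\[
Y_1^\infty=\tfrac12(S+S^\top)\otimes I,\qquad Y_2^\infty=S\otimes D+S^\top\otimes D^\top.
\]
Put $c=\frac12(D-D^\top)$. We define three Lie polynomials,
\[
C_1=[X_1,X_2],\qquad C_2=2[X_1,C_1],\qquad L=\tfrac12[C_2,[C_1,C_2]]+[C_1,[C_1,C_2]].
\]
With $U_j$ the Chebyshev polynomials of the second kind, we also set
\[
W=64R^3\,C_1\,U_7(X_1)\,X_2^7\,C_1LC_1.
\]
All four have zero symbol.

\begin{lemma}
\label{lem:algebra}
We have $L^2\in\I$ and $W(Y^\infty)=64R^3\,E_{00}\otimes cD^7c^5$.
\end{lemma}
\begin{proof}
Using $S^\top S-SS^\top=E_{00}$, evaluation at $Y^\infty$ gives successively
\begin{align*}
C_1&\mapsto E_{00}\otimes c, & C_2&\mapsto(E_{10}-E_{01})\otimes c,\\
[C_1,C_2]&\mapsto-(E_{01}+E_{10})\otimes c^2, & L&\mapsto(E_{00}-E_{11}+E_{10}-E_{01})\otimes c^3.
\end{align*}
The matrix $\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$ has square zero, so $L^2\in\I$. Moreover $C_1LC_1\mapsto E_{00}\otimes c^5$.

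The Chebyshev recurrence gives $U_j(\frac12(S+S^\top))e_0=e_j$. Hence $C_1U_7(X_1)\mapsto E_{07}\otimes c$. Finally, the only term of $(Y_2^\infty)^7$ that leads from depth $0$ to depth $7$ is $S^7\otimes D^7$.
\end{proof}

Let $t_0=i\big(\frac\pi2+\sqrt{1+\pi^2/4}\big)$. This is the value of $t$ at the zero $z=i\pi/2$ of $\cosh$, and $3<|t_0|<4$.

\begin{lemma}
\label{lem:model}
If $R$ is large enough, then $T:=I+W(Y^\infty)$ has a bounded right inverse on $P\HH$. It also has a null vector $e_0\otimes h$ with $\sum_kh_kt_0^kp_k(1)\ne0$.
\end{lemma}
\begin{proof}
Set $G=64R^3D^7c^5$. The operator $T$ is the identity at depths $j\ge1$ and equals $I+cG$ at depth $0$.

We first study $I+Gc$. Expanding $64c^6=(D-D^\top)^6$ gives
\[
I+Gc=R^3(D_0+\Delta),\qquad D_0=D^7(D^\top)^6.
\]
Here $\Delta$ is the sum of $R^{-3}I$ and $63$ signed products, each with at least eight factors $D$ and at most five factors $D^\top$. Thus $\|\Delta\|\le64R^{-3}$.

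We have $D_0e_0=0$ and $D_0e_k=a_k(a_{k+1}\cdots a_{k+6})^2e_{k-1}$ for $k\ge1$. So $D_0$ has a right inverse of norm at most $2^{13}R$. For $R\ge2^{10}$, Lemma~\ref{lem:perturb} gives a right inverse $Q'$ of $I+Gc$ and a null vector $h'=e_0+O(R^{-2})$ in $\ell^2_R$.

The identity $(I+cG)c=c(I+Gc)$ shows that $I-cQ'G$ is a right inverse of $I+cG$, and that $h=ch'$ is a null vector. Since $\|c\|\le R$, we have $h=-\frac12a_1e_1+O(R^{-1})$ in $\ell^2_R$. The functional $h\mapsto\sum_kh_kt_0^kp_k(1)$ is bounded on $\ell^2_R$ uniformly in $R\ge10$. Its value at $h$ is therefore $-t_0/2+O(R^{-1})$.
\end{proof}

We assume from now on that $R$ is this large. Our model series is
\[
H_*:=(1+W)\cosh X_1,\qquad \sigma_{H_*}(y)=\cosh y_1.
\]
For every $N\le\infty$, the operator $\cosh Y_1^N$ is self-adjoint and at least $I$, so its inverse has norm at most $1$. We define
\[
\ell:=(\cosh Y_1^\infty)^{-1}(e_0\otimes h),\qquad \beta:=B_{H_*}^\infty\ell\in\HH_s.
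\]
Since $H_*(Y^\infty)\ell=0$, we also have $\beta=(\cosh J_1^\infty)\ell$.

\begin{lemma}
\label{lem:alpha}
The number $\alpha_*:=\sum_{j,k}\beta(j,k)\,t_0^{j+k}p_k(1)$ is nonzero.
\end{lemma}
\begin{proof}
We can write $\ell=\eta\otimes h$ and $\beta=\gamma\otimes h$. The sequence $\eta$ consists of the exponentially decaying coefficients in the expansion $1/\cosh z=\sum_{j\ge0}\eta_jU_j(z)$ on $[-1,1]$. Let $\hat\eta(t)=\sum_j\eta_jt^j$ and $\hat\gamma(t)=\sum_j\gamma_jt^j$. For $|t|=1$ and $z=(t+t^{-1})/2$,
\[
t\hat\eta(t)-t^{-1}\hat\eta(t^{-1})=\frac{t-t^{-1}}{\cosh z},\qquad \hat\gamma(t)=\hat\eta(t)\cosh z.
\]
It follows that
\[
\hat\gamma(t)=1-t^{-2}+t^{-2}\hat\eta(t^{-1})\cosh z.
\]
Both sides are holomorphic in a neighborhood of $\{1\le|t|<R\}$, because $\beta\in\HH_s$. Hence $\hat\gamma(t_0)=1-t_0^{-2}\ne0$. Since $\alpha_*=\hat\gamma(t_0)\sum_kh_kt_0^kp_k(1)$, Lemma~\ref{lem:model} concludes the proof.
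\end{proof}

\subsection{Bounds at finite degree}

For $\varepsilon>0$, consider the open set
\[
\mathcal U_\varepsilon:=\{H_*+Z+F:\ Z\in\I,\ \|F\|_\A<\varepsilon\}\subset\A.
\]

\begin{proposition}
\label{prop:null}
There are $\varepsilon_0,C_0>0$, depending only on $R$, with the following property. Let $\varepsilon\le\varepsilon_0$ and $H\in\mathcal U_\varepsilon$. For all large $N$ there exist $\ell_N\in\PP_N$ and $\beta_N\in\Pi_N\HH_s$ such that
\begin{subequations}
\begin{align}
\|H(Y)\ell_N\|_2&\le C_HR^{-N/2},\label{eq:null1}\\
\|\sigma_H\ell_N-\beta_N\|_2&\le C_HR^{-N/2},\label{eq:null2}\\
\|\beta_N-\beta\|_s&\le C_0\varepsilon,\label{eq:null3}
\end{align}
\end{subequations}
where $C_H$ does not depend on $N$.
\end{proposition}
\begin{proof}
The constants implied by $O(\varepsilon)$ below depend only on $R$. Write $H=H_*+Z+F$ as in the definition of $\mathcal U_\varepsilon$, and set
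\[
T_N=H(Y^N)(\cosh Y_1^N)^{-1},\qquad \Delta_N=\chi_N(T_N-T).
\]
Then
\[
\Delta_N=\chi_N\big(W(Y^N)-W(Y^\infty)\big)+\chi_N\big(Z(Y^N)+F(Y^N)\big)(\cosh Y_1^N)^{-1}.
\]
By Lemma~\ref{lem:boundary}, $\|\Delta_N\|\le\varepsilon+o(1)$ on $P\HH$. If $\varepsilon_0$ is small and $N$ is large, Lemmas~\ref{lem:perturb} and~\ref{lem:model} give a vector $f_N=e_0\otimes h+O(\varepsilon)$ with $(T+\Delta_N)f_N=0$. Applying $\chi_N$ to this equation yields $\chi_NT_Nf_N=0$.

Let $\tilde\ell_N=(\cosh Y_1^N)^{-1}f_N$. Since $Y_1^N\to Y_1^\infty$ strongly, for large $N$ we have
\[
\chi_NH(Y^N)\tilde\ell_N=0,\qquad \|\tilde\ell_N-\ell\|_\HH=O(\varepsilon).
\]
Define
\[
\ell_N=\Pi_N\tilde\ell_N,\qquad \beta_N=\Pi_N\chi_NB_H^N\tilde\ell_N.
\]
Then $\chi_NH(Y)\ell_N=0$ and $\beta_N=\chi_NH(J^N)\ell_N=\chi_N(\sigma_H\ell_N)$. The $\HH$-norms of $H(Y)\ell_N$ and $H(J^N)\ell_N$ are at most $\|H\|_\A\|\tilde\ell_N\|_\HH$. So~\eqref{eq:null1} and~\eqref{eq:null2} follow from~\eqref{eq:tail}.

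Finally, $B_Z^\infty=0$, so Lemma~\ref{lem:boundary} gives $\|\chi_N(B_H^N-B_{H_*}^\infty)\|\le2\varepsilon+o(1)$ from $P\HH$ to $\HH_s$. Hence $\|\beta_N-\Pi_N\chi_N\beta\|_s=O(\varepsilon)$ for large $N$. As $\Pi_N\chi_N\beta\to\beta$ in $\HH_s$, we obtain~\eqref{eq:null3}.
\end{proof}

\section{Divergence for an open set of drifts}
\label{sec:div}

Two things remain to be shown: that a multiple of some $M_b^*$ lies in $\mathcal U_\varepsilon$, and that $\ell_N$ is not too close to being orthogonal to the right-hand side $\one$ of~\eqref{eq:Mv}.

\subsection{Choice of the drift}

Let $H\in\mathcal U_\varepsilon$. Then $|\sigma_H(y_1,y_2)-\cosh y_1|\le\varepsilon$ for complex $|y_1|,|y_2|\le\nu$. Let $\mathcal E$ be the closed region bounded by the ellipse $|t|=5$. The only zeros of $\cosh$ in $\mathcal E$ are the interior points $\pm i\pi/2$.

For small $\varepsilon$ and $|y|\le2$, Rouch\'e's theorem shows that $\sigma_H(\cdot,y)$ has exactly two zeros in $\mathcal E$, both simple and interior. One of them, $z(y)=i\pi/2+O(\varepsilon)$, depends holomorphically on $y$. For real $y$ the other is $\overline{z(y)}$. Let $t(y)=t_0+O(\varepsilon)$ be the value of $t$ corresponding to $z(y)$. For $f\in\HH_s$ and $y\in[-1,1]$, set
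\[
\alpha[f](y):=\sum_{j,k}f(j,k)\,t(y)^{j+k}p_k(y).
\]
Since $R\ge10$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:sum}
\sum_{j,k}|f(j,k)|\,5^{|j|+k}(1+|j|+k)^3\le C\|f\|_s.
\end{equation}
In particular, the $C^1$ norm of $\alpha[f]$ is at most a constant times $\|f\|_s$.

By Lemma~\ref{lem:alpha}, we can fix $\varepsilon\le\varepsilon_0$ so small that, for every $H\in\mathcal U_\varepsilon$, we have $3<|t(y)|<4$ on $[-1,1]$ and
\begin{equation}
\label{eq:angles}
\Big|\arg t(1)-\frac\pi2\Big|\le\frac\pi{12},\qquad \big|\alpha[f](1)-\alpha_*\big|\le\frac{|\alpha_*|}4\quad\text{whenever }\|f-\beta\|_s\le C_0\varepsilon.
\end{equation}
We impose one more condition, which will prevent cancellation when we integrate in $y_2$:
\[
\mathcal U:=\Big\{H\in\mathcal U_\varepsilon:\ \frac d{dy}\log|t(y)|<0\ \text{on }[-1,1]\Big\}.
\]
The set $\mathcal U$ is open, by Cauchy's estimates for $z(y)$. It also satisfies $\mathcal U+\I=\mathcal U$.

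\begin{proposition}
\label{prop:drift}
The set $\OO$ of drifts $b\in L^1(0,1;\R^3)$ such that $\lambda M_b^*\in\mathcal U$ for some $\lambda>0$ is open and nonempty.
\end{proposition}
\begin{proof}
Openness follows from the continuity of $b\mapsto M_b$.

Let $\K'$ be the closure of $\K+\I$. It is a closed convex cone, invariant under left and right multiplication by $\G$. For every $s\in\R$, Lemma~\ref{lem:cone}(iii) gives $e^{sL}\in\K$, and Lemma~\ref{lem:algebra} gives $e^{sL}-1-sL\in\I$. Thus $1+sL\in\K'$. Dividing by $|s|$ and letting $s\to\pm\infty$, we find $\pm L\in\K'$.

The closed subspace $\K'\cap(-\K')$ is invariant under multiplication by $e^{sX_i}$ on either side. Differentiating at $s=0$ shows that it is invariant under multiplication by $X_i$, so it is a two-sided ideal. It contains $L$, and therefore $W\cosh X_1$. For every $\delta>0$ we also have $\cosh X_1+\delta e^{-X_2}\in\K$. Consequently
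\[
H_\delta:=H_*+\delta e^{-X_2}\in\K'.
\]

For small $\delta$ we have $H_\delta\in\mathcal U_\varepsilon$. Its symbol is $\cosh y_1+\delta e^{-y_2}$, so
\[
z(y)=i\tau(y),\qquad \tau(y)=\frac\pi2+\arcsin(\delta e^{-y}),\qquad \log|t(y)|=\operatorname{arsinh}\tau(y).
\]
The last function has negative derivative, so $H_\delta\in\mathcal U$. Since $\mathcal U$ is open and invariant under addition of $\I$, it meets $\K$. By Lemma~\ref{lem:cone}(ii), it contains some $\lambda M_b^*$.
\end{proof}

\subsection{A lower bound for the mean of $\ell_N$}

\begin{proposition}
\label{prop:mean}
Let $H\in\mathcal U$, let $\beta_N$ be given by Proposition~\ref{prop:null}, and put $I_N=\langle\beta_N,1/\sigma_H\rangle$. For every large $N$, at least one $n\in\{N,N+1\}$ satisfies $|I_n|\ge4^{-n}$.
\end{proposition}
\begin{proof}
For $y\in[-1,1]$, let $V_n(y)=\int p_n(s)\,\sigma_H(s,y)^{-1}d\mu(s)$. By Cauchy's formula, $V_n(y)$ equals $\frac1{2\pi i}\oint q_n(z)\sigma_H(z,y)^{-1}dz$ over a contour close to $[-1,1]$. We move the contour to $\partial\mathcal E$ and use~\eqref{eq:qn}. Uniformly in $y$, this gives
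\[
V_n(y)=\re\big(r(y)\,t(y)^{-n}\big)+O\big(\epsilon_n|t(y)|^{-n}\big),\qquad r(y)=\frac{-2\,\Theta(t(y))}{\partial_1\sigma_H(z(y),y)},
\]
where $\epsilon_n\to0$. The function $r$ is smooth and does not vanish.

We insert this into
\[
I_N=\int\sum_{j,k}\beta_N(j,k)\,p_k(y)\,V_{N-j-k}(y)\,d\mu(y).
\]
The $\beta_N$ are bounded in $\HH_s$ and $|t(y)|<4$. So~\eqref{eq:sum} controls the sum of the error terms, and
\[
I_N=\re\int r(y)\,\alpha[\beta_N](y)\,t(y)^{-N}d\mu(y)+o\Big(\int|t(y)|^{-N}d\mu(y)\Big).
\]

Let $\psi=\log t$. By the definition of $\mathcal U$, we have $\re\psi'\le-\kappa$ on $[-1,1]$ for some $\kappa>0$. Substitute $y=1-s/N$. The ratio $(t(1)/t(y))^N$ is bounded in modulus by $e^{-\kappa s}$ and converges to $e^{s\psi'(1)}$. The functions $r\,\alpha[\beta_N]$ are bounded in $C^1$. Dominated convergence therefore gives
\[
N\,|t(1)|^N I_N=\re\Big(A\,\alpha[\beta_N](1)\,e^{-iN\arg t(1)}\Big)+o(1),\qquad A=-\frac{r(1)}{2\psi'(1)}\ne0.
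\]

By~\eqref{eq:null3} and~\eqref{eq:angles}, the number in parentheses has modulus at least $\frac34|A\alpha_*|$. Call its argument $\theta_N$. Since $\arcsin\frac14<\frac\pi{12}$, the same two estimates show that
\[
\theta_N-\theta_{N+1}\in\Big[\frac\pi4,\frac{3\pi}4\Big]\pmod{2\pi}.
\]
So $\theta_N$ and $\theta_{N+1}$ cannot both be at distance less than $\pi/8$ from $\pi/2+\pi\Z$. For one $n\in\{N,N+1\}$ we thus have $|\cos\theta_n|\ge\sin(\pi/8)$. Then $|I_n|$ is at least a positive constant times $n^{-1}|t(1)|^{-n}$, and $|t(1)|<4$.
\end{proof}

\subsection{Results}

\begin{theorem}
\label{th:main}
Let $d=2$ and $K>1$. There is a nonempty open set $\OO\subset L^1(0,1;\R^3)$ with the following property. For every $b\in\OO$ and every sufficiently large $N$, there is $n\in\{N,N+1\}$ such that every solution of the Galerkin problem~\eqref{eq:Gal} of total degree $n$ satisfies
\[
\|u_n\|_{L^2}\ge K^n.
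\]
Moreover, $\OO$ contains drifts whose components are polynomials in $x$ and for which~\eqref{eq:Gal} has a unique solution in every degree.
\end{theorem}
\begin{proof}
Choose $R$ large enough for Lemma~\ref{lem:model}, with $\sqrt R>4K$. Let $\OO$ be the set in Proposition~\ref{prop:drift}. Given $b\in\OO$, take $\lambda>0$ with $H=\lambda M_b^*\in\mathcal U$. Let $n\in\{N,N+1\}$ be given by Proposition~\ref{prop:mean}. By~\eqref{eq:null2}, for large $N$,
\[
|\langle\ell_n,\one\rangle|=|\langle\sigma_H\ell_n,1/\sigma_H\rangle|\ge|I_n|-O(R^{-n/2})\ge\tfrac12\,4^{-n}.
\]
Let $u_n$ be a Galerkin solution and $v=u_n'(0)$. The matrix $H(Y)$ is the transpose of $\lambda M_b(Y)$. So~\eqref{eq:Mv} and~\eqref{eq:null1} give
\[
|\langle\ell_n,\one\rangle|=|\langle\ell_n,M_b(Y)v\rangle|=\lambda^{-1}|\langle H(Y)\ell_n,v\rangle|\le\lambda^{-1}C_HR^{-n/2}\|v\|_2.
\]
By Lemma~\ref{lem:reduction}, $\|u_n\|_{L^2}$ is at least a positive constant times $(\sqrt R/4)^n$. This exceeds $K^n$ for large $n$.

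Since $\OO$ is open, it contains a polynomial drift $b$. In each degree, $s\mapsto\det M_{sb}(Y)$ is an entire function equal to $1$ at $s=0$. Hence, outside a countable set of values of $s$, none of these determinants vanishes. For such an $s$ close to $1$, the drift $sb$ lies in $\OO$ and has the last property.
\end{proof}

\begin{remark}
Since $0\le u\le1$, the error $\|u_n-u\|_{L^2}$ is at least $K^n-1$. Refining a spatial mesh does not help: when~\eqref{eq:Gal} is uniquely solvable, its finite element approximations converge to $u_n$ by~\cite{Sch}. Divergent examples with any $d\ge3$ are obtained by taking $b_i=0$ for $i\ge3$, because~\eqref{eq:Gal} then decouples according to $(n_3,\dots,n_d)$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

Uniform well-posedness and analytic dependence on bounded parameters do not imply convergence of the stochastic Galerkin method. In total degree, it can diverge exponentially for a scalar equation that satisfies the maximum principle, and the divergence persists under perturbation of the coefficients. For equation~\eqref{eq:CD}, unique solvability for all drifts characterizes tensor product spaces.

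The results have some limitations, each of which suggests a further question.
\begin{itemize}
\item The drifts in $\OO$ come from a density argument, and we have not estimated their size. They cannot be arbitrarily small, since small drifts give coercive problems. It would be useful to know the smallest P\'eclet number at which divergence occurs.
\item We prove blow-up for one out of any two consecutive large degrees. We do not exclude that some other subsequence converges.
\item Theorem~\ref{th:box} covers all downward closed sets, but Theorem~\ref{th:main} uses the long slanted edge of the total degree set. We do not know whether an open set of divergent drifts exists for hyperbolic crosses or for adaptively chosen sets.
\item We only treated uniformly distributed parameters. We expect the proof to extend to other Jacobi weights. Gaussian parameters would need a different argument, because the multiplication operators are then unbounded.
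\end{itemize}

\end{document}
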